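\documentclass[pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\vartheta}}

\begin{document}

\title{Scaling behaviour of coupled Tchebyscheff maps:\\
proof and closed form of the log-periodic law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formal perturbation theory of Groote and Beck predicts that a weak
diffusive coupling $a$ between Tchebyscheff maps of order $N$ changes
expectation values by $\sqrt a$ times a periodic function of $\log a$.
We derive this law from the equations of motion, assuming neither
ergodicity nor independence of neighbouring sites. For every $N\ge2$ and
every lattice dimension we calculate the 1-point density on the whole
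interval, with an $L^1$ error smaller than $\sqrt a$ by a power of $a$.
For the deterministic lattice the result holds from time $2\log_N(1/a)$
up to a power of $1/a$. For the infinite lattice with added noise, which
may be as weak as $\exp(-a^{-\gamma})$, it holds at all later times. We
obtain the periodic function and its Fourier coefficients explicitly,
show that it is not constant for the self energy, and establish in both
regimes the edge density conjectured for general $N$.
\end{abstract}

\maketitle

\section{Introduction}

Coupled map lattices (CMLs) \cite{kaneko,kapral} are among the simplest
models of chaos in space and time. When the local map is uniformly
expanding, their weak coupling regime is well understood
\cite{bunimovich,keller}. Discretised field theories, however, lead to
local maps with critical points \cite{beckbook}, and the theory of
expanding lattices does not cover these. The standard examples are
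lattices of Tchebyscheff maps $T_N$. They can have stable periodic states
\cite{dettmann}, so even their ergodicity cannot be taken for granted.

Groote and Beck \cite{gb1,gb2} found that expectations in these lattices
deviate from their uncoupled values by $\sqrt a\,F(\log a)$, where $F$ has
period $\log N^2$. They calculated the 1-point density near $\pm1$ for
$N=2,3$ and conjectured its form for general $N$. Groote, Veerm\"ae and
Beck \cite{gvb} extended the calculation for $N=2$ to the whole interval.
They also identified the square-root form of an orbit that has passed the
critical point, and noticed the Bessel function $J_1$ in its Fourier
transform. Both reappear below. These calculations replace the neighbours
of a site by independent uncoupled maps, and the resulting error is
checked numerically but not estimated. Related work includes the periodic
orbit theory of two coupled maps \cite{lippolis} and rigorous bounds of
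square-root type for the response of a single unimodal map \cite{bbs}.

In this paper we treat the fully coupled lattice and bound all errors. We
obtain the density to order $\sqrt a$ in total variation, for all $N$ and
in any dimension, and from it a closed formula for $F$. Without noise the
result holds for times up to a power of $1/a$. A noise weaker than any
power of $a$ makes it uniform in time on the infinite lattice. To our
knowledge no proof of the scaling law was available in either regime. The
limit of infinite time at exactly zero noise is not settled here.

Several ingredients have precedents. We follow an orbit for a fixed period
after a critical passage, as in Ref.~\cite{bc}. That a chaotic drive keeps
a quadratic map away from its critical point is an idea of Viana
\cite{viana}. Very weak noise was used to control non-hyperbolic maps in
finite dimension in Refs.~\cite{bxy1,bxy2}. Our last step is a block
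comparison with oriented percolation \cite{durrett}.

Sec.~II defines the systems and Sec.~III states the results. In Sec.~IV we
calculate the density, and in Sec.~V we remove the restriction on time.
The scaling functions are evaluated in Sec.~VI.

\section{The class of systems}

Let $T_N(\cos\theta)=\cos N\theta$ with $N\ge2$. The lattice is
$\mathbb Z^d$ or a periodic box of side at least $3$, and the dynamics on
$[-1,1]$ is
\begin{equation}\label{dyn}
\Phi^i_{n+1}=(1-a)T_N(\Phi^i_n)+a\eta^i_n,\qquad
\eta^i_n=\frac{1-\sigma}{2d}\sum_{l\sim i}\Phi^l_n+\sigma\xi^i_n .
\end{equation}
The sum runs over nearest neighbours, and the $\xi^i_n$ are independent and
uniform on $[-1,1]$. The CML of Ref.~\cite{gb1} is the case $d=1$,
$\sigma=0$.

Put $\theta^i_n=\arccos\Phi^i_n$. The initial angles are independent of
each other and of the noise, with a common Lipschitz density on $[0,\pi]$.
This allows both uniform initial values and the uncoupled invariant density
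$\rho_0(\Phi)=1/(\pi\sqrt{1-\Phi^2})$. We write $\rho_{a,n}$ for the
density of $\Phi^i_n$, and
$\langle h\rangle_{a,n}=\int h\rho_{a,n}$,
$\langle h\rangle_0=\int h\rho_0$.

Throughout, $a$ is sufficiently small. Positive constants $c,C$, and those
implied by $O(\cdot)$ and $\asymp$, depend only on $N$, $d$ and the initial
density. We fix $\gamma=10^{-6}$. None of the exponents in the error terms
has been optimised.

\section{Scaling behaviour}

For $\vartheta=(\vartheta_1,\dots,\vartheta_{2d})$ and $s\ge0$ define
\begin{equation}\label{defs}
R_p(\vartheta)=\Bigl(\frac1d\sum_{l=1}^{2d}\sum_{q=0}^p
\frac{1-\cos N^q\vartheta_l}{N^{2q}}\Bigr)^{1/2},\qquad R=R_\infty,\qquad
\kappa_s(y)=\frac{|y|\,\mathbf 1_{|y|>s}}{\sqrt{y^2-s^2}}-1 .
\end{equation}
The average over independent uniform angles $\vartheta_l$ is denoted by
$\av{\cdot}$. We consider two regimes, each with its own error $\mathcal E$.
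\begin{itemize}
\item[(i)] Any of the above lattices, $0\le\sigma\le\sqrt a$ and
$2\log_N(1/a)\le n\le a^{-1/40}$. Here $\mathcal E=n^2a^{9/16}$.
\item[(ii)] The lattice $\mathbb Z^d$,
$\exp(-a^{-\gamma})\le\sigma\le\sqrt a$ and any $n\ge2\log_N(1/a)$. Here
$\mathcal E=a^{11/20}$.
\end{itemize}
In both cases $\mathcal E\le a^{1/2+1/80}$.

\begin{theorem}[Density]\label{th1}
In both regimes, for every measurable $h$ with $|h|\le1$ and
$H(\theta)=h(\cos\theta)$,
\begin{equation}\label{main}
\langle h\rangle_{a,n}-\langle h\rangle_0=\frac1{\pi N}\sum_{j=1}^{N-1}
\sum_{p=0}^\infty\av{\int_{\mathbb R}H\bigl(N^p(\pi j+y)\bigr)
\kappa_{\sqrt aR_p}(y)\,dy}+O(\mathcal E).
\end{equation}
\end{theorem}

The error is uniform in $h$, so Eq.~(\ref{main}) determines $\rho_{a,n}$ in
$L^1$. The term $(j,p)$ comes from orbits that passed the $j$-th critical
point $p+1$ steps earlier.

Put $H_*(\theta)=H(\theta)$ for even $N$, and
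$H_*(\theta)=\frac12[H(\theta)+H(\pi+\theta)]$ for odd $N$.

\begin{theorem}[Scaling law]\label{th2}
Let $h$ be bounded and measurable, with
$h(x)-h(\pm1)=O(|x\mp1|^{\beta/2})$ for some $0<\beta<1$. In both regimes,
with constants now depending on $h$ and $\beta$,
\begin{align}
\langle h\rangle_{a,n}-\langle h\rangle_0
&=\sqrt a\,F_h(\log a)+O(\mathcal E+a^{1/2+\beta/4}),\label{law}\\
F_h(\log a)&=\frac{N-1}{\pi N}\sum_{p\in\mathbb Z}
\av{R\int_{\mathbb R}H_*(N^pR\sqrt a\,y)\,\kappa_1(y)\,dy}.\label{F}
\end{align}
The function $F_h$ is continuous and has period $\log N^2$. For a
polynomial $h=\sum_\nu h_\nu T_\nu$,
\begin{equation}\label{bessel}
F_h(\log a)=-\frac{N-1}N{\sum_\nu}'h_\nu\sum_{p\in\mathbb Z}
\av{R\,J_1(\nu N^pR\sqrt a)},
\end{equation}
where the prime restricts the sum to $\nu\ge1$ with $\nu N$ even. The
Fourier coefficient of $a^{i\omega/2}$, $\omega=2\pi l/\log N$, is
\begin{equation}\label{fourier}
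\hat F_h(l)=-\frac{N-1}{N\log N}\,
\frac{\Gamma(\frac{1-i\omega}2)}{2^{1+i\omega}\Gamma(\frac{3+i\omega}2)}
\av{R^{1+i\omega}}{\sum_\nu}'h_\nu\nu^{i\omega}.
\end{equation}
For all $N$ and $d$, the function $F_h$ is not constant if $h=T_\nu$ with
$\nu\ge1$ and $\nu N$ even, or if $h$ is the self energy
$V_N=-\int T_N\,d\Phi$.
\end{theorem}

In particular, for polynomial $h$ the mean of $F_h$ over one period is
$-\frac{N-1}{N\log N}\av R\,(H_*(0)-\langle h\rangle_0)$.

\begin{theorem}[Edges]\label{th3}
Let $c_p^\pm$ be the number of $j\in\{1,\dots,N-1\}$ with
$(-1)^{jN^p}=\pm1$. As $a\to0$, uniformly in both regimes,
\begin{equation}\label{edge}
\sqrt a\,\rho_{a,n}\bigl(\pm(1-ax)\bigr)\longrightarrow
\frac{\sqrt2}{\pi N}\sum_{p=0}^\infty\frac{c_p^\pm}{N^{2p}}
\av{\Bigl(\frac x{N^{2p}}-\frac{R_p^2}2\Bigr)^{-1/2}}
\end{equation}
in $L^1$ on bounded intervals of $x\ge0$. Negative radicands contribute
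zero.
\end{theorem}

For $d=1$ one has $-R_p^2/2=r_N^p(\phi_+)+r_N^p(\phi_-)$ in the notation of
Ref.~\cite{gb1}. Thus Eq.~(\ref{edge}) reproduces the formulas given there
for $N=2,3$, confirms the form conjectured for general $N$, and supplies
its prefactors.

At fixed $n$ the field is a finite-range function of independent
variables, so on $\mathbb Z^d$ the spatial average of $h(\Phi_n^i)$ equals
$\langle h\rangle_{a,n}$ almost surely. In regime (ii), every weak limit
point of the time-averaged law is a stationary state. The three theorems
hold for it too, since bounds in total variation survive weak limits.

\section{Perturbative calculation of the density}

We shall use the following properties of $\kappa_s(y)=\kappa_1(y/s)$.
Direct integration gives
\begin{equation}\label{k1}
\int\kappa_s=0,\qquad
\|\kappa_s-\kappa_{s'}\|_1=4|s^2-s'^2|^{1/2},\qquad
\int_{|y|>Y}|\kappa_s|\le\frac{2s^2}Y\quad(Y\ge s),
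\end{equation}
where $\kappa_0=0$. The singularities of $\kappa_s$ are inverse square
roots, so $\|\kappa_s(\cdot+t)-\kappa_s\|_1\le C\sqrt{s|t|}$, and
\begin{equation}\label{k2}
\int_E|\kappa_s|\le C\sqrt{s|E|},\qquad
\Bigl|\int H(\alpha+\lambda y)\kappa_s(y)\,dy\Bigr|\le C\sqrt{s/\lambda}.
\end{equation}
The last bound follows by averaging the shift $t$ over $[0,2\pi/\lambda]$.

\subsection{Angle variables}

Write $w(x)=\sqrt{1-x^2}$ and
$\|\alpha\|=\operatorname{dist}(\alpha,\pi\mathbb Z)$. We have
$|T_N'(x)|w(x)=Nw(T_Nx)$. Since $w$ and $w^2$ are concave,
\begin{equation}\label{conc}
w\bigl((1-a)x+a\eta\bigr)\ge\max\bigl\{(1-a)w(x),\sqrt a\,w(\eta)\bigr\}.
\end{equation}

Choose a site and a time, and label both by $0$. Put $\Phi^0_0=\cos u$ with
$u\in\mathbb R/2\pi\mathbb Z$, and freeze the other $\Phi^i_0$ and all
subsequent noise. A dot denotes $d/du$. Then $\Phi^i_k$ and $\eta^i_k$ are
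real trigonometric polynomials in $u$ of degree at most $N^k$, bounded by
$1$. The Bernstein--Szeg\H o inequality \cite{be} states that such a
polynomial $f$ satisfies
\begin{equation}\label{bern}
|\dot f|\le N^kw(f),\qquad\text{and hence}\qquad|f^{(l)}|\le N^{kl}.
\end{equation}
So each $\theta^i_k$ is $N^k$-Lipschitz. Differentiating Eq.~(\ref{dyn})
and using Eqs.~(\ref{conc}) and (\ref{bern}) gives
$|\dot\theta^i_{k+1}|\le N|\dot\theta^i_k|+\sqrt aN^k$ almost everywhere.
Therefore
\begin{equation}\label{leak}
|\dot\theta^i_k|\le k\sqrt a\,N^k\qquad(i\ne0).
\end{equation}

Define the kick $\psi(\alpha,\eta)$ by
$\cos(\alpha+\psi)=(1-a)\cos\alpha+a\eta$, with
$\alpha+\psi\in[\pi j,\pi(j+1)]$ when $\alpha\in[\pi j,\pi(j+1))$. Then
$\partial_\eta\psi=-a/\sin(\alpha+\psi)$ and
$1+\partial_\alpha\psi=(1-a)\sin\alpha/\sin(\alpha+\psi)$. The H\"older
continuity of $\arccos$ and Eq.~(\ref{conc}) give
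\begin{equation}\label{kick}
|\psi|\le C\sqrt a,\qquad
|\psi|+|\partial_\eta\psi|\le\frac{Ca}{\|\alpha\|},\qquad
|\partial_\alpha\psi|\le\frac{Ca}{\|\alpha\|^2}.
\end{equation}
The unfolded angle, defined by $\Theta_0=u$ and
$\Theta_{k+1}=N\Theta_k+\psi(N\Theta_k,\eta^0_k)$, satisfies
$\cos\Theta_k=\Phi^0_k$.

Fix a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,\frac12]$
and to $1$ on $[1,\infty)$. The \emph{truncated angle} $\Theta^\delta_k$
obeys the same recursion with $\psi$ replaced by
$\chi(\|\alpha\|/\delta)\psi$. It is still driven by the true
$\eta^0_k(u)$. It equals $\Theta_k$ up to and including the first time at
which $\|N\Theta^\delta_k\|<\delta$. By Eqs.~(\ref{bern}) and (\ref{kick}),
for all $u$ and $k\le\delta^2/a$,
\begin{equation}\label{trunc}
|N^{-k}\dot\Theta^\delta_k-1|\le\sum_{l<k}
\frac{Ca}{\max(\|N\Theta^\delta_l\|,\delta)^2}\le\frac{Cka}{\delta^2}.
\end{equation}
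We use three thresholds and one relative error:
\[
\delta_0=a^{1/8},\qquad\delta_1=a^{7/16},\qquad\delta_2=a^{1/3},\qquad
\epsilon=na/\delta_1^2=na^{1/8}.
\]

\subsection{Integration over one site}

Call $\phi=\phi_0\phi_1$ a \emph{weight of order $m$} if
\begin{itemize}
\item $\phi_0\ge0$, $\int\phi_0\le C$, and the total variation satisfies
$\Var\phi_0\le aN^m$;
\item $0\le\phi_1\le1$, the Lipschitz constant of $\phi_1$ is at most
$CN^m/\delta_0$, and $\phi_1(u)=0$ whenever
$\|N\Theta_k(u)\|\le\delta_0/2$ for some $k<m$.
\end{itemize}
Then $\Var\phi\le CN^m/\delta_0$. Regime (i) needs only $m=0$.

For any family of intervals $I$ with bounded overlap,
\begin{equation}\label{riem}
\sum_I|I|\sup_I\phi_0\le C\Bigl(\int\phi_0+\max|I|\,\Var\phi_0\Bigr).
\end{equation}
Applying this to the periods of $\Theta^\delta_k$ and using
Eq.~(\ref{trunc}), we get
\begin{equation}\label{equi}
\int_{\{\|N\Theta^\delta_k\|<\zeta\}}\phi_0\,du\le C\zeta
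\qquad(\zeta>0,\ m\le k\le a^{-1/40},\ \delta\ge\delta_1).
\end{equation}

Let $\vartheta^{(t)}$ be the vector of angles of the $2d$ neighbours of
site $0$ at time $t$. Put
\[
\Psi_{p,j}(\vartheta)=\int H\bigl(N^p(\pi j+y)\bigr)
\kappa_{\sqrt aR_p(\vartheta+\pi j)}(y)\,dy ,
\]
where $\pi j$ is added to each component of $\vartheta$. The functions
$R_p^2$ are uniformly Lipschitz. By Eqs.~(\ref{k1}) and (\ref{k2}),
\begin{equation}\label{Psi}
|\Psi_{p,j}|\le C\min(\sqrt a,a^{1/4}N^{-p/2}),\qquad
|\Psi_{p,j}(\vartheta)-\Psi_{p,j}(\vartheta')|
\le C\sqrt{a|\vartheta-\vartheta'|}.
\end{equation}

\begin{proposition}\label{prop}
Let $\phi$ be a weight of order $m$, and let $n\le a^{-1/40}$.

(a) Let $G$ be a function of finitely many angles whose supremum and
$\frac12$-H\"older constant are at most $1$. Let $\bar G$ be its average
over the angle at site $0$. If $N^{n-m}\ge1/(Na)$, then
$\int\phi\,[G(\theta_n)-\bar G(\theta_n)]\,du=O(\epsilon)$.

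(b) If $N^{n-m}\ge a^{-2}$ and $|h|\le1$, then
\[
\int\phi\Bigl[H(\Theta_n)-\langle h\rangle_0-\frac1{\pi N}\sum_{j=1}^{N-1}
\sum_{1\le N^p\le1/a}\Psi_{p,j}(\vartheta^{(n-1-p)})\Bigr]du
=O(n^2a^{9/16}).
\]
\end{proposition}

\begin{proof}
Write $\hat\Theta_k=\Theta^{\delta_1}_k$.

(a) By Eq.~(\ref{equi}), replacing $\Theta_n$ by $\hat\Theta_n$ costs
$O(n\delta_1)$. On each period of $\hat\Theta_n$ we have
$d\hat\Theta_n=N^n(1+O(\epsilon))du$, while the other angles vary by
$O(n\sqrt a)$ by Eq.~(\ref{leak}). Freezing these angles and $\phi$ on each
period costs $O(\sqrt n\,a^{1/4}+N^{-n}\Var\phi)$. All these errors are
$O(\epsilon)$.

(b) Subtracting a constant from $h$ leaves $\Psi_{p,j}$ unchanged, so we
assume $\langle h\rangle_0=0$.

\emph{Step 1: the truncated angle.} Since $H$ has a bounded primitive,
integration by parts gives
\[
\int\phi H(\hat\Theta_n)\,du=O(N^{-n}\Var\phi)
+O\Bigl(\int\phi\,\bigl|N^{-n}\tfrac{d}{du}\hat\Theta_n-1\bigr|\,du\Bigr).
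\]
Insert the sum in Eq.~(\ref{trunc}). A term with $l<m$ contributes
$O(a/\delta_0^2)$, by the condition on $\phi_1$. A term with $l\ge m$
contributes $O(a/\delta_1)$, by Eq.~(\ref{equi}). Hence
$\int\phi H(\hat\Theta_n)\,du=O(na^{9/16})$.

\emph{Step 2: passages.} For $t<n$ let
$P_{t,j}=\{u:|N\hat\Theta_t-\pi j|<\delta_1\}$. This is an interval of
length $\asymp\delta_1N^{-t}$ around the point $u_{t,j}$ where
$N\hat\Theta_t=\pi j$. Outside these intervals $\Theta_n=\hat\Theta_n$. If
$t\ge1$ and $N\mid j$, then $P_{t,j}\subset P_{t-1,j/N}$ by
Eq.~(\ref{kick}), and we omit such intervals from now on. Call $P_{t,j}$
\emph{fresh} if it meets no $P_{t',j'}$ with $t'<t$. Fresh intervals are
disjoint, and on a fresh interval $\Theta_t=\hat\Theta_t$.

The weight $\phi$ vanishes on every $P_{t',j'}$ with $t'<m$. It also
vanishes on every later interval that meets one of these, because
$\theta^0_k$ is $N^k$-Lipschitz and $\delta_1\ll\delta_0$.

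Suppose that $P_{t,j}$ meets $P_{t',j'}$ with $m\le t'<t$. At a common
point $\|\hat\Theta_t\|\le CN^{t-t'}\delta_1$, whereas $N\nmid j$ forces
$\|\hat\Theta_t\|\ge c$. Thus $N^{t-t'}\delta_1\ge c$. Consequently at most
$CN^{t-t'}\delta_1$ intervals of time $t$ meet $P_{t',j'}$, and their total
length is $O(\delta_1^2N^{-t'})$. By Eq.~(\ref{riem}),
\begin{equation}\label{stale}
\sum_{P\text{ not fresh}}|P|\sup_P\phi\le Cn^2\delta_1^2 .
\end{equation}

\emph{Step 3: one passage.} Let $P_{t,j}$ be fresh. Put $p=n-1-t$,
$\vartheta=\vartheta^{(t)}(u_{t,j})$ and $s=\sqrt aR_p(\vartheta+\pi j)$.
We claim that
\begin{equation}\label{one}
N^{t+1}\int_{P_{t,j}}[H(\Theta_n)-H(\hat\Theta_n)]\,du
=\Psi_{p,j}(\vartheta)+O(\epsilon\delta_1).
\end{equation}
Use the coordinate $v=N\Theta_t-\pi j\in(-\delta_1,\delta_1)$, for which
$N^{t+1}du=(1+O(\epsilon))dv$. A prime denotes $d/dv$. Write
$\tilde H(y)=H(N^p(\pi j+y))$. The function $N^{-p}\hat\Theta_n-\pi j$
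equals $v+O(a/\delta_1)$ and has derivative $1+O(\epsilon)$. So
$H(\hat\Theta_n)$ contributes
$\int_{-\delta_1}^{\delta_1}\tilde H+O(\epsilon\delta_1)$.

For the true angle we may discard the range $|v|<v_0=a^{9/16}$, since
$v_0\le\epsilon\delta_1$. Write $\Theta_{t+1+q}=N^q(\pi j+Y_q)$ and
$Y_{-1}=v$. Then $|Y_q|\le2\delta_1$ by Eq.~(\ref{kick}). For
$0\le q\le Q=\lfloor\frac14\log_N(1/a)\rfloor$, the number $Y_q$ has the
sign of $v$, and
\[
\cos(N^qY_q)=(1-a)\cos(N^qY_{q-1})+a\tilde\eta_q,\qquad
\tilde\eta_q=(-1)^{jN^q}\eta^0_{t+q}.
\]
By Eq.~(\ref{bern}), $|\tilde\eta_q'|\le CN^q$. Eq.~(\ref{leak}), the bound
$|\psi|\le C\sqrt a$ at the neighbouring sites, and $\sigma\le\sqrt a$ give
\[
\tilde\eta_q=\frac1{2d}\sum_l\cos N^q(\vartheta_l+\pi j)+O(N^q\sqrt a).
\]
Expanding the cosine relation and its derivative, we find
\begin{align*}
Y_q^2&=Y_{q-1}^2+2aN^{-2q}(1-\tilde\eta_q)+O(N^{2q}\delta_1^4),\\
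Y_qY_q'&=\bigl(1+O(N^{2q}\delta_1^2)\bigr)Y_{q-1}Y_{q-1}'+O(aN^{-q}).
\end{align*}
Now $N^{2Q}\delta_1^4\le a^{5/4}\le a^{1/8}v^2$,
$N^{2Q}\delta_1^2\le a^{3/8}$ and $R^2-R_Q^2=O(\sqrt a)$. Summing over $q$
shows that $Y=Y_{\min(p,Q)}$ satisfies
\begin{equation}\label{hyp}
Y^2=v^2(1+O(\epsilon))+s^2,\qquad YY'=v(1+O(\epsilon)).
\end{equation}

If $p>Q$, continue from $\tilde Y_Q=Y_Q$ with the kicks truncated at
$\delta_2$, and call the result $\tilde Y_q$. As in Eq.~(\ref{trunc}),
\[
|\tilde Y_q-Y_Q|\le CN^{-Q}a/\delta_2\le Ca^{11/12},\qquad
|\tilde Y_q'-Y_Q'|\le Cna^{1/3}.
\]
Since $\delta_1a^{11/12}\le a^{1/8}v_0^2$ and
$\delta_1a^{1/3}\le a^{1/8}v_0$, every $\tilde Y_q$ again satisfies
Eq.~(\ref{hyp}). In particular $\tilde Y_q'\ge cv_0/\delta_1=ca^{1/8}$.

We have $\tilde Y_p=Y_p$ unless $\|N^q\tilde Y_{q-1}\|<\delta_2$ for some
$Q<q\le p$. Because $|N^q\tilde Y_{q-1}|\ge ca^{5/16}>\delta_2$, only
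nonzero multiples of $\pi$ can be approached. There are at most
$CN^q\delta_1$ of these in range, and each excludes a set of $v$ of length
at most $C\delta_2N^{-q}a^{-1/8}$. The total excluded length is
$O(n\delta_1a^{5/24})=O(\epsilon\delta_1)$.

In either case, therefore, $H(\Theta_n)=\tilde H(Y)$ outside a set of
length $O(\epsilon\delta_1)$, where $Y$ satisfies Eq.~(\ref{hyp}). The
variable $W=\sgn(v)\sqrt{Y^2-s^2}$ has $W=v(1+O(\epsilon))$ and
$W'=1+O(\epsilon)$. So, up to $O(\epsilon\delta_1)$, the term $H(\Theta_n)$
contributes
\[
\int_{-\delta_1}^{\delta_1}\tilde H\bigl(\sgn(W)\sqrt{W^2+s^2}\bigr)dW
=\int_{y^2<\delta_1^2+s^2}\tilde H(y)\,(1+\kappa_s(y))\,dy .
\]
The tail bound in Eq.~(\ref{k1}) and $s^2/\delta_1=O(\epsilon\delta_1)$ now
give Eq.~(\ref{one}).

\emph{Step 4: summation.} For each $t\ge m$, replacing $\phi$ by
$\phi(u_{t,j})$ on all the $P_{t,j}$ costs
$O(\delta_1(a+\delta_1/\delta_0))=O(a^{3/4})$. Also
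$\sum_jN^{-t}\phi(u_{t,j})\le C$ by Eq.~(\ref{riem}). Steps 1--3 yield
\[
\int\phi H(\Theta_n)\,du=\sum_{t=m}^{n-1}\sum_jN^{-t-1}\phi(u_{t,j})
\Psi_{n-1-t,j}\bigl(\vartheta^{(t)}(u_{t,j})\bigr)+O(n^2a^{9/16}),
\]
where Eq.~(\ref{stale}) allows us to include the intervals that are not
fresh. By Eq.~(\ref{Psi}), the terms with $N^p>1/a$ sum to $O(a^{3/4})$.

In the other terms $N^{t-m}\ge1/(Na)$. The function $\Psi_{p,j}$ depends
only on the parity of $j$. For $j$ in a fixed residue class modulo $2N$,
consecutive points $u_{t,j}$ are $2\pi N^{-t}(1+O(\epsilon))$ apart, and
between them $\vartheta^{(t)}$ varies by $O(n\sqrt a)$. By Eq.~(\ref{Psi}),
the sum over this class equals
$(2\pi N)^{-1}\int\phi\,\Psi_{p,j}(\vartheta^{(t)})\,du+O(\epsilon\sqrt a)$.
The classes that occur are $\pm1,\dots,\pm(N-1)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} in regime (i)]
Condition on everything except the initial angle at one site. Its density,
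extended evenly to the circle, is a weight of order $0$ with $\phi_0$
constant. Hence both parts of Proposition~\ref{prop} hold, at any site,
with $\int\phi\,du$ replaced by the full expectation $\mathbb E$. Applying
(a) at each of the $2d$ neighbours in turn gives
\[
\mathbb E\,\Psi_{p,j}(\vartheta^{(n-1-p)})=\av{\Psi_{p,j}}+O(\epsilon\sqrt a)
\qquad(N^p\le1/a).
\]
The shift by $\pi j$ does not affect this average. Insert the result into
(b), and restore the terms with $N^p>1/a$ by Eq.~(\ref{Psi}).
\end{proof}

\section{Extension to all times}

We now work in regime (ii) and put $m=\lceil4a^{-\gamma}\rceil$.
\emph{Window $b$} consists of the times $bm\le k<(b+1)m$. A site $i$ is
\emph{clear} in a window if $\|N\theta^i_k\|\ge\delta_0$ throughout it. A
clear window amplifies the noise enough to restart
Proposition~\ref{prop}. We must show that clear windows keep occurring.

Let $\mathcal F_b$ be generated by the initial values and the $\xi^i_k$
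with $k\le bm-2$, and let $\mathcal F_0$ be trivial. For $b\ge1$, condition
on all the independent variables except $\xi^i_{bm-1}$. Then
$u=\theta^i_{bm}$ has density $\phi_0=\sin u/(2a\sigma)$ on an interval, so
\begin{equation}\label{var}
\int\phi_0\le C,\qquad\Var\phi_0\le1/(a\sigma)\le N^{m/2}\le aN^m .
\end{equation}
For $b=0$ we take for $\phi_0$ a constant that bounds the initial density.

\subsection{A clear site clears its neighbours}

\begin{lemma}\label{nb}
Let $i'$ be equal or adjacent to $i$. Conditionally on $\mathcal F_b$, the
probability that $i$ is clear in window $b$ and $i'$ is not clear in window
$b+1$ is at most $Cma^{10\gamma}$.
\end{lemma}

We use two standard sublevel estimates. If $\Pi$ is a polynomial of degree
less than $l$ and $0<\zeta<1$, then $|\Pi|<\zeta\sup_I|\Pi|$ on at most a
fraction $4\zeta^{1/l}$ of an interval $I$ (Remez's inequality \cite{be}).
If $|f^{(l)}|\ge\mu>0$ on an interval, then $|f|\le\zeta$ on a subset of
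length at most $C_l(\zeta/\mu)^{1/l}$ \cite{ccw}.

\begin{proof}
Relabel $(i,bm)$ as $(0,0)$ and vary $u$ as in Sec.~IV. Let $E$ be the set
of $u$ for which site $0$ is clear in both windows. By Eq.~(\ref{equi})
with $\delta=\zeta=\delta_0$, the site is clear in the first window only
with probability at most $Cm\delta_0$. It remains to treat a neighbour $i'$
on $E$. Write $y_k=\Phi^{i'}_k$.

\emph{Step 1: reduction to a critical point.} Suppose
$\|N\theta^{i'}_k\|<\delta_0$. Either $y_k$ is within $\delta_0$ of a
critical point, or $\|\theta^{i'}_k\|<\delta_0/N$. In the second case
$\|N\theta^{i'}_{k-1}\|<\delta_0$ and $w(y_{k+1})\ge\frac32w(y_k)$. On $E$
we have $w(\eta^{i'}_k)\ge cw(\Phi^0_k)\ge c\delta_0$, and hence
$w(y_{k+1})\ge c\sqrt a\,\delta_0$ by Eq.~(\ref{conc}). So the second case
cannot persist for more than $C\log(1/a)$ steps. It therefore suffices to
prove $\int_B\phi_0\le Ca^{10\gamma}$ for each of the compact sets
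\[
B=\{u\in E:|y_n-y_c|\le\delta_0\},\qquad 3m/4\le n<2m,\quad T_N'(y_c)=0 .
\]
We show that each $u_*\in B$ is the centre of an interval $I$ with
\begin{equation}\label{dens}
|I|\le N^{-m/2},\qquad|B\cap I|\le a^{10\gamma}|I|.
\end{equation}
A finite subcover with overlap at most two then gives the result, by
Eqs.~(\ref{riem}) and (\ref{var}).

\emph{Step 2: choice of scale.} Along the orbit of $u_*$ put $w_k=w(y_k)$,
$D_n=1$ and $D_k=(1-a)T_N'(y_k)D_{k+1}$. Let $A=a^{1/12}$, so that
$\delta_0=A^{3/2}$. From $w(T_Ny_k)\le Nw_k$ and
$|w(T_Ny_k)^2-w_{k+1}^2|\le4a$ we get
\[
|D_k|w_k^2\ge|D_{k+1}|(w_{k+1}^2-5a),\qquad
|D_k|w_k=N|D_{k+1}|w_{k+1}\bigl(1+O(a/w_{k+1}^2)\bigr).
\]
Start from $w_n\ge c$ and go backwards while $|D_{k+1}|<A/a$. Since
$mA\ll1$, the first relation keeps $|D_k|w_k^2$ bounded below. This makes
$a/w_{k+1}^2=O(A)$ in the second. Thus
\begin{equation}\label{D}
|D_k|w_k^2\ge c,\qquad|D_k|w_k\asymp N^{n-k},\qquad w_{k+1}\ge c\sqrt{a/A}.
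\end{equation}
Hence there is a largest $r<n$ with $|D_r|\ge A/a$, and Eq.~(\ref{D}) holds
for $r\le k<n$. Since $|T_N'|\le N^2$, we have $|D_r|\asymp A/a$ and
$(A/a)^{1/2}\le N^{n-r}\le CA/a$. In particular $r\ge m/2$.

\emph{Step 3: linearisation.} Let $X_k(u)=D_k[y_k(u)-y_k(u_*)]$.
Eq.~(\ref{D}) gives $D_k^2\ge c(D_{k+1}w_{k+1})^2\ge c|D_{k+1}|$, so
\[
X_{k+1}=X_k+O(X_k^2)+aD_{k+1}[\eta^{i'}_k(u)-\eta^{i'}_k(u_*)]
\qquad(r\le k<n).
\]
The last term is at most $2A$ in modulus. If $|X_r|\le A^{3/4}$, all
$|X_k|$ stay below $2A^{3/4}$, and the quadratic terms sum to
$O(mA^{3/2})$.

Let $u\in B$ with $|u-u_*|\le N^{-r}$. Apply Eq.~(\ref{trunc}) with
$\delta=\delta_0$ to site $0$, and Eq.~(\ref{leak}) to the other neighbours
of $i'$. This gives
\[
\eta^{i'}_k(u)-\eta^{i'}_k(u_*)=\frac{1-\sigma}{2d}f_k(u)
+O(m\sqrt aN^{k-r}),
\]
where
$f_k(u)=\cos\bigl(\Theta_k(u_*)+N^k(u-u_*)\bigr)-\cos\Theta_k(u_*)$. After
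multiplication by $aD_{k+1}$, the error is
$O(ma^{3/2}N^{n-r}/w_{k+1})=O(mA^{3/2})$.

Put $q=\lceil\frac1{16}\log_N(1/A)\rceil$, so that $r+2q<n$, and let
$I_0=\{|u-u_*|\le\pi N^{-r-q}\}$. By Eq.~(\ref{bern}), the Taylor
polynomial $\Pi$ of $X_r$ of degree $399$ satisfies
$|X_r-\Pi|\le C|D_r|N^{-400q}\le a$ on $I_0$. Finally $|X_n|\le2\delta_0$
on $B$. Therefore
\begin{equation}\label{lac}
f=\Pi+\sum_{k=r}^{n-1}b_kf_k\quad\text{satisfies}\quad|f|\le Cm^2A^{3/2}
\quad\text{on }B\cap I_0\cap\{|X_r|\le A^{3/4}\}.
\end{equation}
The coefficients $b_k=a(1-\sigma)D_{k+1}/(2d)$ obey $|b_k|\le A$,
$|b_r|\ge cA$ and $|b_k|\le N^2|b_{k+1}|$.

\emph{Step 4: sublevel sets.} Suppose first that $|X_r|$ reaches $A^{3/4}$
on $I_0$. Let $I$ be the smallest interval centred at $u_*$ on which it
does so. Then $\sup_I|\Pi|\ge A^{3/4}/2$, while $|\Pi|\le CmA$ on $B\cap I$
by Eq.~(\ref{lac}). Remez's inequality gives
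$|B\cap I|\le C(mA^{1/4})^{1/400}|I|$, which implies Eq.~(\ref{dens}).

Otherwise take $I=I_0$, and consider the shifts $\lambda=2\pi lN^{-r-2q}$
with $0<|l|<N^q$. Let $k_*$ be the largest $k$ with
$N^k\lambda\notin2\pi\mathbb Z$. Then $r+q\le k_*<r+2q$ and
$|b_{k_*}|\ge cAN^{-4q}\ge cA^{5/4}$. In the difference
$f(u+\lambda)-f(u)$, all terms with $k>k_*$ cancel exactly. The term $k_*$
is a sinusoid of amplitude at least $2\sin(\pi/N)|b_{k_*}|$.

Differentiate this difference $400$ or $401$ times with respect to
$x=N^{k_*}u$. The polynomial disappears. The terms with $k<k_*$ contribute
at most $2|b_{k_*}|\sum_{e\ge1}N^{-398e}$, which is less than a tenth of
that amplitude. So on any $x$-interval of length $1/4$, one of the two
derivatives exceeds $cA^{5/4}$ in modulus throughout. The second sublevel
estimate and Eq.~(\ref{lac}) give
\[
|\{u:u\text{ and }u+\lambda\text{ lie in }B\cap I\}|
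\le C(m^2A^{1/4})^{1/401}|I|.
\]
Now split $I$ into arithmetic progressions of $N^q$ points with step
$2\pi N^{-r-2q}$. The Cauchy--Schwarz inequality, applied to the fraction
of each progression that lies in $B$, yields
\[
(|B\cap I|/|I|)^2\le N^{-q}+C(m^2A^{1/4})^{1/401}\le a^{20\gamma}.
\]
This is Eq.~(\ref{dens}).
\end{proof}

\subsection{Percolation of clear windows}

\begin{lemma}\label{perc}
There is a constant $K$ such that, for every site and every integer
$Z\ge K$, with probability at least $1-a$ the site is clear in one of the
windows $2m(z+1)$ with $Z-K\le z\le Z$.
\end{lemma}

\begin{proof}
Label the site $0$, and use only the sites $i\in\mathbb Z$ on one axis
through it. There is an \emph{error} at $(i,b)$ if $i$ is clear in window
$b$ but one of $i-1,i,i+1$ is not clear in window $b+1$. For $b=0$ we also
count it as an error if $i$ is not clear in window $0$. By Lemma~\ref{nb}
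and Eq.~(\ref{equi}), an error has conditional probability at most
$\epsilon_0=Cma^{10\gamma}$ given $\mathcal F_b$.

An error at $(i,b)$ is $\mathcal F_{b+2}$-measurable. Given
$\mathcal F_b$, it depends only on independent variables within distance
$2m$ of $i$. Consider $k$ points $(i,b)$ such that those with equal $b$ are
more than $4m$ apart. Keep those in the larger parity class of $b$, and
condition successively. This shows that all $k$ are errors with probability
at most $\epsilon_0^{k/2}$.

Call the block $(x,z)\in\mathbb Z\times\mathbb Z_{\ge0}$ \emph{faulty} if
there is an error with $(x-1)m\le i<(x+2)m$ and $2mz\le b<2m(z+1)$. Among
any $k$ blocks, at least $k/7$ have the same $x$ modulo $7$. A union bound
over the positions of the errors shows that all $k$ blocks are faulty with
probability at most
\begin{equation}\label{blocks}
(6m^2\epsilon_0^{1/2})^{k/7}\le a^{2\gamma k/7}.
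\end{equation}

Suppose that $(x,z)$ is not faulty and some site of $[xm,(x+1)m)$ is clear
in window $2mz$. Then all sites of $[(x-1)m,(x+2)m)$ are clear in window
$2m(z+1)$. So it suffices to find a chain of non-faulty blocks
$(x_0,0),(x_1,1),\dots$ with $|x_{z+1}-x_z|\le1$ that ends in
$\mathcal T=\{0\}\times[Z-K,Z]$.

Let $\mathcal A$ be the smallest set that contains $\mathcal T$ and
contains, with each non-faulty $(x,z)$ with $z\ge1$, the three blocks
$(x',z-1)$ with $|x'-x|\le1$. Viewed as a union of unit squares,
$\mathcal A$ is finite and connected through edges. Its outer boundary is a
closed lattice curve around $\mathcal T$, of length $\ell\ge2K$.

If no chain exists, every block of $\mathcal A$ at level $0$ is faulty. Let
$k$ be the number of faulty blocks of $\mathcal A$ along the curve. Half of
the horizontal edges of the curve have $\mathcal A$ above them, and each of
these is the lower side of a faulty block. So there are at most $2k$
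horizontal edges. A vertical edge either borders a faulty block or meets a
horizontal edge of the curve at its lower end. So there are at most $6k$
vertical edges, and $k\ge\ell/8$.

There are at most $\ell3^\ell$ such curves of length $\ell$, and at most
$2^\ell$ choices of the faulty blocks. By Eq.~(\ref{blocks}), the
probability that no chain exists is at most
$\sum_{\ell\ge2K}\ell6^\ell a^{\gamma\ell/28}$. This is less than $a$ for
$K=15/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} in regime (ii)]
We show that both parts of Proposition~\ref{prop} hold under the full
expectation, with $n$ replaced by $Cm^2$ in the error terms. The proof for
regime (i) then applies unchanged, with error
$O(m^4a^{9/16})=O(a^{11/20})$.

Given $n$, let $Z$ be the largest integer with $2m^2(Z+1)+2m\le n$. If
$Z<K$, then $n\le Cm^2$ and we use the initial angle as before. Otherwise
let $b_0<\dots<b_K$ be the windows in Lemma~\ref{perc}, and put
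\[
\chi_e=\chi\Bigl(\min_{k\in\text{window }b_e}\|N\theta^0_k\|/\delta_0\Bigr).
\]
Insert into the expectation the identity
\[
1=\sum_{e=0}^K\chi_e\prod_{e'<e}(1-\chi_{e'})+\prod_{e=0}^K(1-\chi_e).
\]
The integrands in Proposition~\ref{prop} are bounded, so the last product
contributes $O(a)$ by Lemma~\ref{perc}. In term $e$, condition on all the
independent variables except $\xi^0_{b_em-1}$. The factors with $e'<e$
become constants in $[0,1]$. By Eqs.~(\ref{bern}) and (\ref{var}),
$\phi_0\chi_e$ is a weight of order $m$ for the starting time $b_em$. The
elapsed time $n-b_em$ lies between $2m$ and $Cm^2$, and $N^m\ge a^{-2}$.
Proposition~\ref{prop} therefore applies to each of the $K+1$ terms.
\end{proof}

\section{Calculation of the scaling functions}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $\Omega(z)=\int H_*(zy)\kappa_1(y)\,dy$. This function is continuous,
since dilations act continuously on $L^1$. We have $\int\kappa_1=0$ and
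$\int|y|^\beta|\kappa_1|<\infty$. Together with Eq.~(\ref{k2}), this gives
$|\Omega(z)|\le C\min(z^\beta,z^{-1/2})$. Hence Eq.~(\ref{F}) defines a
continuous function. It is periodic because $a\to N^2a$ only shifts $p$.

The same H\"older estimate shows that the terms with $N^p\le a^{-1/4}$
contribute $O(a^{1/2+\beta/4})$, both to Eq.~(\ref{main}) and to
$\sqrt aF_h$. In the other terms, replacing $R_p$ by $R$ costs
$O(\sqrt aN^{-p})$ by Eq.~(\ref{k1}). Moreover
$\sum_jH(N^p\pi j+\theta)=(N-1)H_*(\theta)$ for $p\ge1$. This proves
Eq.~(\ref{law}).

The representation
$J_0(z)=\frac2\pi\int_1^\infty(y^2-1)^{-1/2}\sin zy\,dy$ \cite{watson}
gives $\int_0^\infty\kappa_1(y)y^{-1}\sin zy\,dy=\frac\pi2(J_0(z)-1)$.
Differentiating in $z$, we obtain
$\int_{\mathbb R}\kappa_1(y)\cos zy\,dy=-\pi J_1(z)$, and
Eq.~(\ref{bessel}) follows. In a Fourier coefficient of
Eq.~(\ref{bessel}), the sum over $p$ and the integral over one period
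combine into the absolutely convergent integral \cite{watson}
\[
\int_0^\infty J_1(z)z^{-1-i\omega}dz
=\frac{\Gamma(\frac{1-i\omega}2)}{2^{1+i\omega}\Gamma(\frac{3+i\omega}2)}\ne0 .
\]
This gives Eq.~(\ref{fourier}).

Up to a constant, $V_N=T_{N-1}/(2N-2)-T_{N+1}/(2N+2)$. Its two coefficients
differ in modulus, so the last factor in Eq.~(\ref{fourier}) never
vanishes. The same is true for $T_\nu$ with $\nu N$ even. It remains to
show that $\av{R^{1+i\omega}}\ne0$ for some $l\ne0$.

Suppose not. Then $\log R$ is uniform modulo $\log N$ under the measure
weighted by $R/\av R$. Let $R_+=\max R$, and let $\tilde R\ge R$ be the
number of the form $N^eR$, with integer $e$, that lies in $(R_+/N,R_+]$.
Then
\[
\av{R^2}\le\av{R\tilde R}=\av R\,R_+\frac{N-1}{N\log N},
\qquad\text{and so}\qquad
\Bigl(\frac{N\log N}{N-1}\Bigr)^2\le\frac{R_+^2}{\av{R^2}}.
\]
The right side is at most $2$, by Eq.~(\ref{defs}). For $N\ge3$ the left
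side exceeds $2.7$. For $N=2$ we use
$(1-\cos\vartheta)+\frac14(1-\cos2\vartheta)\le2$. The right side is then
at most $(2+\frac16)/\frac43=\frac{13}8$, while the left side exceeds
$1.9$. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $|h|\le1$ be supported within $O(a)$ of $\pm1$. In term $(j,p)$ of
Eq.~(\ref{main}), only those $y$ within $O(\sqrt aN^{-p})$ of a multiple of
$\pi N^{-p}$ contribute. The central interval, around $y=0$, occurs exactly
when $(-1)^{jN^p}=\pm1$.

The other intervals cover a length $O(a^{7/8})$ of $[-a^{3/8},a^{3/8}]$. By
Eqs.~(\ref{k1}) and (\ref{k2}) they contribute $O(a^{5/8})$ for each $p$.
For $N^p>1/a$, Eq.~(\ref{k2}) shows that both the full terms and their
central parts sum to $O(a^{3/4})$. So, up to $o(\sqrt a)$ in $L^1$, the
angular distance $\theta$ from the edge has density
\[
\frac1\pi+\frac2{\pi N}\sum_{p\ge0}c_p^\pm N^{-p}
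\av{\kappa_{\sqrt aR_p}(N^{-p}\theta)}.
\]
For either sign and either parity of $N$ one has
$\sum_pc_p^\pm N^{-p}=N/2$. The constant $-1$ in $\kappa_s$ therefore
cancels the term $1/\pi$. Substituting
$x=(1-\cos\theta)/a=(1+O(a))\,\theta^2/(2a)$ gives Eq.~(\ref{edge}).
\end{proof}

\section{Conclusion and outlook}

The correction of order $\sqrt a$ to the 1-point density is produced by
isolated passages near the critical points. Each passage opens a gap of
half-width $\sqrt aR$ in the angle variable, and the magnification of this
gap by powers of $N$ causes the log-periodicity. We have proved this for
all orders and dimensions, and obtained the scaling function in closed
form. A chaotic site also releases its neighbours from any trapping near
the critical points. This is why noise of amplitude $\exp(-a^{-\gamma})$ or
less can sustain the law for all times on the infinite lattice.

The noise enters the proof only as a fresh source of randomness at the
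start of each window. The main open question is whether the initial data
can play this role for ever, which would give the stationary law at
$\sigma=0$.

\end{document}
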